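\documentclass[11pt,twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Sym{Sym}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\size[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\om{\omega}
\newcommand\sh[1]{(\mathrm{#1})}
\newcommand\gap{\vspace{1.5em}\noindent}

\begin{document}

\title{Finiteness of Majorana groups with a pure four-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two Majorana axes generate one of the dihedral subalgebras of the Griess algebra, so their involutions generate a group of order at most $12$. We prove a finiteness theorem for arbitrarily many axes. Suppose that a group is generated by one conjugacy class of involutions, and has a Majorana representation satisfying the $\sh{2A}$-axiom in which the dihedral algebra $\sh{2A}$ occurs, as it does for the Monster. We show that the group is finite, and that only finitely many groups arise. Neither the group nor the algebra is assumed to be finitely generated. The proof works with weak limits of axes in Hilbert space, and needs neither Norton's inequality nor the classification of finite simple groups.
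\end{abstract}

The {\em Monster} is generated by its class of $\sh{2A}$-involutions, and each of these involutions is attached to an idempotent, its {\em axis}, in the {\em Griess algebra}. Miyamoto \cite{miyamoto} explained how the idempotent produces the involution: the eigenspaces of an axis multiply according to the graded fusion rules of Table \ref{tbl-ising}. Sakuma \cite{sakuma} then found, in the setting of vertex algebras, that two distinct axes can only generate one of eight algebras, all of them present in the Griess algebra. In particular the product of their involutions has order at most $6$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\star$ & $1$ & $0$ & $\frac14$ & $\frac1{32}$ \\
\hline\hline
$1$ & $\{1\}$ & $\emptyset$ & $\{\frac14\}$ & $\{\frac1{32}\}$ \\
\hline
$0$ & & $\{0\}$ & $\{\frac14\}$ & $\{\frac1{32}\}$ \\
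\hline
$\frac14$ & & & $\{1,0\}$ & $\{\frac1{32}\}$ \\
\hline
$\frac1{32}$ & & & & $\{1,0,\frac14\}$ \\
\hline
\end{tabular}
\caption{The fusion rules of a Majorana axis}
\label{tbl-ising}
\end{center}
\end{table}

Ivanov \cite{ivanov} extracted from this the axioms of a {\em Majorana representation} of a group, with the aim of understanding the Monster from them. His {\em Straight Flush Conjecture} \cite{future} predicts that the axioms are very restrictive: an indecomposable Majorana algebra, in which each of $2,3,4,5,6$ is the order of a product of two of the involutions, should embed in the Griess algebra.

The theory of two axes is now well developed. Sakuma's theorem was proved from the axioms in \cite{ipss,hrs}. Rehren \cite{rehren} let the eigenvalues $\frac14,\frac1{32}$ vary and placed the dihedral algebras in families, which led to the classifications in \cite{yabe,fms}; see \cite{guide} for a survey. For more axes, the first question is whether the group is finite. Decelle \cite{decelle} proved this for three axes of which two generate the algebra $\sh{2A}$, under the $\sh{2A}$-axiom recalled below, and Whybrow \cite{whybrow} determined which groups occur in that situation. Minimal $3$-generated algebras are studied in \cite{msw}.

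The bound $6$ alone does not settle the question. Groups generated by $3$-transpositions are locally finite \cite{ch}, but the same statement for $6$-transpositions would solve the Burnside problem for exponent $5$; compare \cite{gorshkov}. Nor does it bound the finite examples, since the double transpositions of every alternating group are $6$-transpositions. That family is cut off at degree $12$ by the positivity of the form, as Franchi, Ivanov and Mainardis showed \cite{fim}.

In this text we show that positivity forces finiteness in general, once the involutions form a single class and contain a {\em pure four-group}, that is, the three involutions of a subalgebra $\sh{2A}$. This is the situation of the Monster, of the Harada--Norton group and of $\Alt(12)$, as well as of small groups such as $\Alt(5)$, $L_3(2)$ and $L_2(11)$.

\gap
The results and the plan of the argument are as follows.

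In Section \ref{sec-axial} we recall Majorana representations and Sakuma's theorem. We collect the few consequences that we need in the definition of a {\em Sakuma system}: a class of involutions, with a type attached to each pair, whose Gram matrix is positive semidefinite and in which the type $\sh{2A}$ occurs. The algebra plays no further part. Our main result is

\begin{theorem}[Corollary to Theorem \ref{thm-bound}]
\label{thm-main}
There is a constant $N$ with the following property. Let $G$ be any group generated by a conjugacy class $T$ of involutions. Suppose that $(G,T)$ has a Majorana representation which satisfies the $\sh{2A}$-axiom, and in which some two axes generate $\sh{2A}$. Then $G$ is finite, of order at most $N$.
\end{theorem}

The algebras $\sh{4B}$ and $\sh{6A}$ contain pairs of axes of type $\sh{2A}$, so we obtain

\begin{theorem}[Corollary to Theorem \ref{thm-main}]
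\label{thm-six}
Consider the groups generated by a conjugacy class of involutions which has a Majorana representation satisfying the $\sh{2A}$-axiom. Apart from finitely many finite groups, these involve none of the types $\sh{2A},\sh{4B},\sh{6A}$, and so are $5$-transposition groups.
\end{theorem}

Thus, in this setting, Sakuma's bound is attained by only finitely many groups. In particular only finitely many have a straight flush, as Ivanov's conjecture would imply. We do not obtain a value for $N$, nor an embedding in the Monster, and we make no claim about the dimension of the algebra. The examples in Section \ref{sec-axial} show that neither the single class nor the occurrence of $\sh{2A}$ can be omitted.

Section \ref{sec-limits} introduces our main tool. The axes have finitely many inner products, and the same is then true of all their weak limits. These limits resemble the fat vertices that Hoffman \cite{hoffman} attached to large cliques of a graph. The fact that weak limits of group elements are then partial isometries is an idea from harmonic analysis, which we take from the circle of results around Host's idempotent theorem \cite{host,bit}.

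In Sections \ref{sec-cliques} to \ref{sec-orbits} we suppose that there is an infinite orbit, and study the graph formed by the pairs of type $\sh{2A}$. We show that it has no infinite clique, and then that it has finite valency. This restricts the position of almost every axis relative to a pure four-group, and leads to a contradiction. Section \ref{sec-bound} deduces the uniform bound by compactness.

\section{Axial theory}
\label{sec-axial}

Let $A$ be a commutative real algebra, of any dimension, with a positive definite form satisfying $(xy,z)=(x,yz)$. A {\em Majorana axis} is an idempotent $a$ with $(a,a)=1$ such that $A$ is the direct sum of the eigenspaces of $x\mapsto ax$ for $1,0,\frac14,\frac1{32}$, the $1$-eigenspace is spanned by $a$, and the eigenspaces multiply according to Table \ref{tbl-ising}. Its {\em Miyamoto involution} $\tau(a)$ is the automorphism which negates the $\frac1{32}$-eigenspace and fixes the others.

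For two axes $a_0,a_1$, put $\rho=\tau(a_0)\tau(a_1)$, $a_{2i}=a_0^{\rho^i}$ and $a_{2i+1}=a_1^{\rho^i}$. We use the following parts of Sakuma's theorem. It is proved without Norton's inequality in \cite{hrs,fms}.

\begin{theorem}[\cite{sakuma,ipss,hrs,fms}]
\label{thm-sakuma}
Two distinct Majorana axes $a_0,a_1$ generate a Norton--Sakuma algebra of one of the types $(nX)$ in Table \ref{tbl-types}. There are exactly $n$ distinct axes $a_i$, and the table gives $(a_0,a_1)$. In $\sh{2B}$ we have $a_0a_1=0$. The algebra $\sh{2A}$ has a basis of idempotents $a_0$, $a_1$, $a_0+a_1-8a_0a_1$, and $xy=\frac18(x+y-z)$ for every ordering $x,y,z$ of this basis.
\qed
\end{theorem}

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
Type & $\sh{2A}$ & $\sh{2B}$ & $\sh{3A}$ & $\sh{3C}$ & $\sh{4A}$ & $\sh{4B}$ & $\sh{5A}$ & $\sh{6A}$ \\
\hline\hline
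$256\,(a_0,a_1)$ & $32$ & $0$ & $13$ & $4$ & $8$ & $4$ & $6$ & $5$ \\
\hline
Type of $a_0,a_{n/2}$ & & & & & $\sh{2B}$ & $\sh{2A}$ & & $\sh{2A}$ \\
\hline
\end{tabular}
\caption{The Norton--Sakuma types}
\label{tbl-types}
\end{center}
\end{table}

\begin{definition}
Let $T$ be a normal set of involutions in a group $\Gamma$. A {\em Majorana representation} of $(\Gamma,T)$ is an action of $\Gamma$ by automorphisms on an algebra $A$ as above, together with an injective equivariant map $t\mapsto a_t$ from $T$ to the Majorana axes, such that $t$ acts as $\tau(a_t)$. It satisfies the {\em $\sh{2A}$-axiom} if, whenever $a_s,a_t$ generate $\sh{2A}$, we have $st\in T$ and $a_{st}=a_s+a_t-8a_sa_t$.
\end{definition}

The $\sh{2A}$-axiom is a standard assumption in Majorana theory, often listed as (M8). The definition in \cite{ivanov,ipss} also asks for a finite group and for Norton's inequality; we ask for neither.

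\begin{definition}
A {\em Sakuma system} is a group $\Gamma$ with a conjugacy class $T$ of involutions, and a $\Gamma$-invariant assignment of a type from Table \ref{tbl-types} to each unordered pair of distinct elements of $T$, subject to the following conditions. We write $s\sim t$ if $s,t$ have type $\sh{2A}$.
\begin{enumerate}
\item[\rm(S1)] If $s,t$ have type $(nX)$, then $\size{st}=n$.
\item[\rm(S2)] If $s,t$ have type $\sh{4A}$, then $s,s^t$ have type $\sh{2B}$. For type $\sh{4B}$ we have $s\sim s^t$, and for type $\sh{6A}$ we have $s\sim t^{st}$.
\item[\rm(S3)] If $s\sim t$, then $st\in T$ and $s\sim st\sim t$. We call $\{s,t,st\}$ a {\em line}.
\item[\rm(S4)] If $r\in T$ centralises a line $V$ and $r\notin V$, then $r\sim x$ for either none or exactly two of the elements $x\in V$.
\item[\rm(S5)] Put $(t,t)=1$, and define $(s,t)$ for $s\neq t$ by Table \ref{tbl-types}. Then every finite subset of $T$ has positive semidefinite Gram matrix.
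\item[\rm(S6)] There is at least one line.
\end{enumerate}
\end{definition}

When $s\sim t$ we say that $s,t$ are {\em adjacent}, or {\em neighbours}, and a {\em clique} is a set of pairwise adjacent elements. We do not require $T$ to generate $\Gamma$; this freedom is needed for the compactness argument.

The facts in the next lemma are known in Majorana theory (see for instance \cite{whybrow}), and we include the short proof.

\begin{lemma}
\label{lem-system}
Suppose that a conjugacy class $T$ has a Majorana representation which satisfies the $\sh{2A}$-axiom and involves $\sh{2A}$. Then the types of the pairs of axes make $T$ a Sakuma system.
\end{lemma}
\begin{proof}
The axes $a_i$ built from $a_s,a_t$ correspond bijectively to the conjugates of $s$ and $t$ in $\la s,t\ra$, of which there are $\size{st}$. This gives (S1). Conditions (S2), (S3), (S5) and (S6) are immediate.

For (S4), let $V=\{s,t,st\}$ and suppose that $r\sim s$. By (S1), $r$ has type $\sh{2A}$ or $\sh{2B}$ with each element of $V$. If $a_ra_t=0$, then
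\[
0=(a_ra_t,a_s)=(a_r,a_sa_t)=\tfrac18\bigl(\tfrac18-(a_r,a_{st})\bigr),
\]
so $r\sim st$. Hence $r$ has at least two neighbours in $V$.

Suppose that it has three. For distinct $x,y\in V$, expanding $(a_ra_x,a_y)=(a_r,a_xa_y)$ gives $(a_{rx},a_y)=(a_r,a_{xy})=\frac18$, so $rx\sim y$. Therefore
\[
(a_r-a_{rs})(a_t-a_{ts})=-\tfrac14(a_{rt}-a_{rts}).
\]
All three differences are nonzero $\frac14$-eigenvectors of $a_s$, which contradicts $\frac14\star\frac14=\{1,0\}$.
\end{proof}

We will often use the following consequence of (S2) and (S3):
\begin{equation}
\label{eq-centre}
\text{if $s,t$ have type $\sh{4B}$ or $\sh{6A}$, the central involution of $\la s,t\ra$ is a neighbour of both.}
\end{equation}
Indeed, this involution is $ss^t$ in the first case and $st^{st}$ in the second, and the roles of $s$ and $t$ can be interchanged.

The next lemma is a version for orbits of Dietzmann's lemma \cite[14.5.7]{robinson}.

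\begin{lemma}
\label{lem-dietz}
Suppose that a group generated by a normal set $T$ of involutions acts on a set, and that $\size{\{\om^t\mid t\in T\}}\leq k$ for every point $\om$. Then every orbit has at most $(k+1)^k$ points.
\end{lemma}
\begin{proof}
Let $t_1\dotsm t_n$ be a shortest word in $T$ taking $\om$ to a given point. For $i<j$, we can move $t_i$ and $t_j$ to the front, conjugating the letters that they pass. This writes the same element as $t_it_j$ times $n-2$ elements of $T$. If $\om^{t_i}=\om^{t_j}$, then $t_it_j$ fixes $\om$ and the word can be shortened. So the $\om^{t_i}$ are distinct, and $n\leq k$.
\end{proof}

Two examples show why the hypotheses of Theorem \ref{thm-main} are needed. The Matsuo algebra of $\Sym(n)$ with parameter $\eta$ has a basis of idempotents $a_{ij}=a_{ji}$, with $a_{ij}a_{kl}=0$ and $a_{ij}a_{ik}=\frac\eta2(a_{ij}+a_{ik}-a_{jk})$ for distinct indices. Its form is positive definite for $0<\eta<1$, because the eigenvalues of a line graph are at least $-2$. For $\eta=\frac1{32}$ it is a Majorana representation of $\Sym(n)$ and its class of transpositions, in which $\sh{2A}$ does not occur. For $\eta=\frac14$ it is a Majorana representation, with trivial action, of the group of binary vectors of even weight and its set of vectors of weight $2$. Here $\sh{2A}$ occurs and the $\sh{2A}$-axiom holds, but there are many classes.

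\section{The limit vectors}
\label{sec-limits}

{\em Until the end of Section \ref{sec-orbits}, $(\Gamma,T)$ is a Sakuma system with $\Gamma$ countable, and we suppose that $G=\la T\ra$ has an infinite orbit on $T$.} As $G$ is normal in $\Gamma$, all its orbits on $T$ are then infinite. We aim for a contradiction.

By (S5), we may regard $T$ as a set of unit vectors with dense span in a separable real Hilbert space, on which $\Gamma$ acts orthogonally. From now on, juxtaposition denotes the product in the group, and sums are taken in the Hilbert space. Operators act on the right and are written as exponents. Convergence always means weak convergence.

Let $P$ be the weak closure of $T$. It is compact and metrisable. The elements of $P\smallsetminus T$ are the {\em limit vectors}. Set
\begin{equation}
\label{eq-S}
S=\tfrac1{256}\{0,4,5,6,8,13,32,256\}.
\end{equation}

\begin{lemma}
\label{lem-limits}
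\begin{enumerate}
\item[\rm(i)] All inner products of elements of $P$ lie in $S$. Hence if $f_i\to f$ in $P$ and $f'\in P$, then $(f_i,f')=(f,f')$ for all large $i$.
\item[\rm(ii)] If distinct vectors $f_i\in P$ of equal norm converge to $f$, then some subsequence has $(f_i,f_j)=\norm f^2$ for all $i\neq j$. In particular $\norm f<\norm{f_i}$.
\item[\rm(iii)] If $t\in T$ is orthogonal to $f\in P$, then $t$ fixes $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), pass to the limit in one argument at a time. In (ii), for large $i$ we have $(f_i,f)=\norm f^2$, and for each such $i$ we have $(f_i,f_j)=(f_i,f)$ for large $j$. So the subsequence can be chosen inductively. In (iii), $f$ is a limit of elements of $T$ which are eventually orthogonal to $t$, and these commute with $t$.
\end{proof}

For $K\leq\Gamma$, let $W(K)$ be the closure of the image of $K$ in the weak operator topology. It is a compact metrisable set of contractions. It is closed under adjoints, and also under products, since multiplication is separately continuous. For $x\in P$, the weak closure of $x^K$ is $x^{W(K)}$. In particular $P$ is invariant under $W(\Gamma)$. By a {\em projection} we mean an orthogonal projection.

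\begin{lemma}
\label{lem-proj}
If $w\in W(\Gamma)$, then $ww^*$ and $w^*w$ are projections, $ww^*w=w$, and $\norm{x^w}=\norm{x^{ww^*}}$ for every vector $x$. Any two projections in $W(\Gamma)$ commute.
\end{lemma}
\begin{proof}
The operator $q=ww^*$ is a positive contraction in $W(\Gamma)$. For $t\in T$, let $\mu$ be the spectral measure of $q$ at $t$. The moments $(t^{q^n},t)=\int u^n\,d\mu$ are nonincreasing and lie in $S$. So $\int u^n(1-u)\,d\mu=0$ for some $n$, and $\mu$ is supported on $\{0,1\}$. Hence $q^2$ and $q$ agree on $T$, and $q$ is a projection. Thus $w$ is a partial isometry, which gives the first sentence.

If $e,e'\in W(\Gamma)$ are projections, then so is $p=(ee')(ee')^*=ee'e$. The operator $v=ee'(1-e)$ has $vv^*=p-p^2=0$. So $ee'=ee'e$ is self-adjoint, that is, $ee'=e'e$.
\end{proof}

An orbit of $G$ on $P$ is {\em thin} if it is infinite and each of its members is orthogonal to all but finitely many of the others. We write $\Alt(\Sigma)$ for the group of even permutations of $\Sigma$ with finite support. The Jordan--Wielandt theorem \cite[Theorem 3.3D]{dm} states that a primitive group on an infinite set $\Sigma$ contains $\Alt(\Sigma)$ if it contains a nontrivial permutation of finite support.

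\begin{lemma}
\label{lem-alt}
If there is a thin orbit, then $G$ has an action on an infinite set $\Sigma$ whose image contains $\Alt(\Sigma)$, and in which the elements of $T$ move a bounded number of points.
\end{lemma}
\begin{proof}
Let $\Omega$ be thin. By transitivity, each member is nonorthogonal to the same number $k$ of others. A nonzero element of $S$ is at least $2^{-6}$. So by Bessel's inequality, $t\in T$ is nonorthogonal to at most $2^{12}$ members of any orthogonal subset of $\Omega$, and therefore to at most $M=2^{12}(k+1)$ members of $\Omega$. It fixes the others, by Lemma \ref{lem-limits}(iii).

Any block of imprimitivity other than $\Omega$ is moved off itself by some $t\in T$, and so has at most $M$ points. Take a maximal such block, and let $\Sigma$ be the set of its translates. Then $\Sigma$ is infinite, $G$ is primitive on it, and each $t\in T$ moves at most $M$ of its points. The Jordan--Wielandt theorem applies.
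\end{proof}

\section{The infinite cliques}
\label{sec-cliques}

In this section we exclude infinite cliques. Given one, say $b_1,b_2,\dotsc$, put $b_0=1\in G$ and $e_{ij}=b_ib_j$ for distinct $i,j\geq0$. These are commuting elements of $T$, and $e_{ij}e_{jk}=e_{ik}$. They behave like the edges of a complete graph.

\begin{lemma}
\label{lem-edges}
For distinct $i,j,k,l\geq0$ we have $e_{ij}\sim e_{ik}$ and $(e_{ij},e_{kl})=0$.
\end{lemma}
\begin{proof}
The clique contains no line, since a fourth member would violate (S4). Let $i,j,k,l$ be distinct and positive. By (S4) for the line $\{b_i,b_j,e_{ij}\}$, we have $(b_k,e_{ij})=0$. This and (S3) settle the cases involving the index $0$. Now (S4), applied to $e_{ij}$ and the lines $\{b_i,b_k,e_{ik}\}$ and $\{b_k,b_l,e_{kl}\}$, gives the rest.
\end{proof}

A {\em pole} is a limit vector $f$ with $\norm f^2=\frac18$, and its {\em star} is $T_f=\{x\in T\mid(x,f)=\frac18\}$.

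\begin{lemma}
\label{lem-star}
Every sequence of distinct elements of $T_f$ converges to $f$. In particular the stars of distinct poles have finite intersection. Each $x\in T_f$ is nonadjacent to at most $138$ other elements of $T_f$.
\end{lemma}
\begin{proof}
A limit point $f'$ of the sequence has $\norm{f'}^2\leq\frac18$ and $(f',f)=\frac18$, so $f'=f$.

For $y\in T_f$ put $u_y=y-f$. Then $\norm{u_y}^2=\frac78$, and $(u_y,u_z)=(y,z)-\frac18\leq0$ for $y\neq z$. If $y,z$ are also nonadjacent, then $(u_y,u_z)\leq-\frac{19}{256}$. Let $u$ be the sum of the $u_y$ over $m$ elements $y\neq x$ nonadjacent to $x$. Then
\[
\tfrac{19}{256}m\leq\size{(u_x,u)}\leq\norm{u_x}\,\norm u\leq\tfrac78\sqrt m,
\]
so $m\leq(224/19)^2<139$.
\end{proof}

By Lemmas \ref{lem-limits}, \ref{lem-edges} and \ref{lem-star}, as $j\to\infty$ the $e_{ij}$ converge to a pole $f_i$. The $f_i$ are pairwise orthogonal, and $e_{ij}$ lies in the stars of $f_i$ and $f_j$.

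For $t\in T$, Bessel's inequality bounds the number of disjoint pairs $\{i,j\}$ with $(t,e_{ij})\neq0$. Taking a maximal family of such pairs, we see that $t$ commutes with $e_{ij}$ whenever $i$ and $j$ are both large. As $T$ generates $G$,
\begin{equation}
\label{eq-fix}
\text{each $g\in G$ fixes $e_{ij}$ and $f_i$ for all sufficiently large $i,j$.}
\end{equation}

\begin{lemma}
\label{lem-thin}
If there is an infinite clique, then there is a thin orbit.
\end{lemma}
\begin{proof}
For $g\in G$, the element $e_{01}^g$ lies in the stars of both $f_0^g$ and $f_1^g$. Since $e_{01}^G$ is infinite, Lemma \ref{lem-star} shows that one of $f_0^G,f_1^G$ is infinite. By symmetry we may suppose that it is $f_0^G$.

Let $g_0=1,g_1,\dotsc,g_m\in G$ be such that the $f_0^{g_k}$ are distinct and nonorthogonal to $f_0$. By \eqref{eq-fix}, we can choose $i>0$ so that every $g_k$ fixes $f_i$ and all $e_{ij}$ with $j>i$. Put $x_k=e_{0i}^{g_k}$. Then $x_k$ lies in the star of $f_i$, it is adjacent to $e_{ij}$ for $j>i$, and
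\[
f_0^{g_k}=\lim_j e_{0j}^{g_k}=\lim_j x_ke_{ij}.
\]
So the $x_k$ are distinct. If $x_k\sim x_0$, then $x_0,x_k$ and the $e_{ij}$ with $j>i$ form an infinite clique. Lemma \ref{lem-edges} for this clique gives $(x_0e_{ij},x_ke_{il})=0$ for $j\neq l$, and hence $(f_0,f_0^{g_k})=0$, which is not so. Therefore no $x_k$ is adjacent to $x_0$, and $m\leq138$.
\end{proof}

\begin{theorem}
\label{thm-clique}
There is no infinite clique. Consequently $\norm f^2\leq\frac{13}{256}$ for every limit vector $f$.
\end{theorem}
\begin{proof}
Suppose that there is one. Let $\Sigma$ be given by Lemmas \ref{lem-thin} and \ref{lem-alt}, and let $M$ bound the number of points moved by an element of $T$. Some element of $T$ moves a point $\om\in\Sigma$. After conjugating the clique in $\Gamma$, we may suppose that this element is $e_{01}$. As $e_{01}=e_{0j}e_{1j}$, we may suppose by symmetry that $e_{0j}$ moves $\om$ for infinitely many $j$.

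For $1\leq k\leq M+139$, choose $h_k\in G$ inducing a $3$-cycle $(\om,\al_k,\bt_k)$, where all the points $\al_k,\bt_k$ are distinct. By \eqref{eq-fix}, there is a $j$ such that $x=e_{0j}$ moves $\om$ and every $h_k$ fixes $f_j$. Put $\om'=\om^x$. For at least $139$ values of $k$, the involution $x$ fixes $\al_k$ and $\bt_k$. For these, $x^{h_k}$ fixes $\om$ and swaps $\om'$ with $\al_k$. So these $x^{h_k}$ are distinct, and none commutes with $x$. They all lie with $x$ in the star of $f_j$, contradicting Lemma \ref{lem-star}.

By Lemma \ref{lem-limits}(ii), a pole would give an infinite clique. The second statement now follows from \eqref{eq-S}.
\end{proof}

\section{The valency}
\label{sec-valency}

We now show that each element of $T$ has finitely many neighbours. Write $C(x)$ for the centraliser of $x$ in $\Gamma$, and for $x,y\in T$ write
\[
x\preceq y\quad\text{if the orbit $x^{C(y)}$ is finite.}
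\]
This is a $\Gamma$-invariant preorder. If $x,x'\preceq y$ and $xx'\in T$, then $xx'\preceq y$. If $x\preceq x^h$ and $h$ has finite order, then $x^h\preceq x^{h^2}\preceq\dotsb\preceq x$.

\begin{lemma}
\label{lem-one-orbit}
Every infinite set of neighbours of $a\in T$ has an infinite subset within one orbit of $C(a)$. In particular only finitely many neighbours $x$ of $a$ satisfy $x\preceq a$.
\end{lemma}
\begin{proof}
Take distinct elements $a^{g_i}$ of the set, with $g_i\to w\in W(\Gamma)$. The limit vector $f=a^w$ is fixed by the projection $e=w^*w$, so $(f,a^e)=(f,a)=\frac18$. As $\norm f^2<\frac18$, we get $\norm{a^e}^2>\frac18$, and so $\norm{a^{w^*}}=\norm{a^e}=1$. Hence $d=a^{w^*}$ lies in $T$.

Now $d$ is the limit of the $a^{g_i^{-1}}$, so by Lemma \ref{lem-limits}(i) we have $d^{g_i}=a$ for all large $i$. For large $i,j$, the element $g_i^{-1}g_j$ therefore lies in $C(a)$, and it takes $a^{g_i}$ to $a^{g_j}$.
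\end{proof}

\begin{lemma}
\label{lem-compare}
If $a\sim b$, then $a\preceq b$ or $b\preceq a$.
\end{lemma}
\begin{proof}
If $b\not\preceq a$, there is a $w\in W(C(a))$ for which $b^w$ is a limit vector. The projection $e=ww^*$ fixes $a$, and $\norm{b^e}^2\leq\frac{13}{256}$. If also $a\not\preceq b$, there is likewise a projection $e'\in W(\Gamma)$ which fixes $b$ and has $\norm{a^{e'}}^2\leq\frac{13}{256}$. Since $e$ and $e'$ commute,
\[
\tfrac18=(a^e,b^{e'})=(a^{e'},b^e)\leq\tfrac{13}{256},
\]
which is absurd.
\end{proof}

For the rest of this section, suppose that the valency is infinite.

\begin{lemma}
\label{lem-three}
For $a\in T$, only finitely many $t\in T$ have $\size{at}=3$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-one-orbit}, $a$ has a neighbour $b\not\preceq a$. Then also $b'=ab\not\preceq a$. By Lemma \ref{lem-compare}, $a\preceq b$ and $a\preceq b'$.

Let $\size{at}=3$ and put $H=\la a,b,t\ra$. This is a quotient of the Coxeter group on $a,t,b$ with labels $3$ and $\size{tb}$, in which $tb'=tab$ is a Coxeter element. If $\size{tb}\leq5$, the Coxeter group is finite. If $\size{tb}=6$, it is the affine group $\tilde G_2$, whose Coxeter element has infinite order. The kernel then contains a nontrivial translation and all its conjugates, and so has finite index. In either case $H$ is finite. It follows that
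\begin{equation}
\label{eq-strict}
b\not\preceq a^h\quad\text{and}\quad b'\not\preceq a^h\quad\text{for all }h\in H,
\end{equation}
since $a\preceq b\preceq a^h$ would give $a^h\preceq a$ and thus $b\preceq a$, and similarly for $b'$.

In particular neither $b$ nor $b'$ is conjugate to $a$ in $H$. As $t$ is conjugate to $a$, both $\size{tb}$ and $\size{tb'}$ are even. If one of these orders is $2$ or $4$, the other divides $6$, which is the order of a Coxeter element of $A_2\times A_1$ and of $B_3$. They are not both $2$, because $t$ does not commute with $a=bb'$. So one of them is $6$.

Suppose that there are infinitely many $t$. By symmetry, we may suppose that infinitely many have $\size{tb}=6$. For these put $z=(tb)^3$ and $y=bz$. By \eqref{eq-centre}, $\{b,z,y\}$ is a line. The element $y=t^{btb}$ is conjugate to $a$ in $H$, so \eqref{eq-strict} gives $b\not\preceq y$, and hence $y\preceq b$. By Lemma \ref{lem-one-orbit}, $y$ takes only finitely many values, so infinitely many $t$ give the same $y$ and $z$.

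These $t$ all lie in $y^{C(z)}$, because $\la t,b\ra$ centralises $z$. Thus $y\not\preceq z$, and so $z\preceq y$. But then $b=yz\preceq y$, a contradiction.
\end{proof}

By Lemmas \ref{lem-three} and \ref{lem-limits}(ii), every limit vector now satisfies
\begin{equation}
\label{eq-small}
\norm f^2\leq\tfrac1{32}.
\end{equation}
The sum $u$ of three distinct elements of $T$ has $\norm u^2\leq\frac{15}4$. A limit vector $f$ of their common neighbours would have $(f,u)=\frac38$, and therefore $\norm f^2\geq\frac3{80}>\frac1{32}$. So
\begin{equation}
\label{eq-common}
\text{three distinct elements of $T$ have finitely many common neighbours.}
\end{equation}

\begin{lemma}
\label{lem-4A}
Every infinite set of neighbours of $a\in T$ contains an infinite subset in which all pairs have type $\sh{4A}$.
\end{lemma}
\begin{proof}
Choose distinct $b_i$ in the set, converging to $f$, with $(b_i,b_j)=\norm f^2$ for $i\neq j$. Write $f=a^w$ with $w\in W(\Gamma)$. Since $(f,a)=\frac18$, we have $\norm f^2\geq\frac1{64}$, with equality only if $f=\frac18a$. In that case $f^w=\frac1{64}a$ would lie in $P$, contrary to Lemma \ref{lem-limits}(i). So by \eqref{eq-small} the pairs $b_i,b_j$ all have the same type, which is $\sh{4A}$, $\sh{5A}$ or $\sh{6A}$.

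In type $\sh{5A}$, the product of $b_1$ and $b_2a\in T$ would have order $10$.

In type $\sh{6A}$, Lemma \ref{lem-three} shows that $d=b_1^{b_j}$ is constant for infinitely many $j$. For these $j$, the involution $z_j=(b_1b_j)^3$ is a common neighbour of $b_1,d,d^{b_1}$ by \eqref{eq-centre}, and $b_jz_j$ is one of these three elements. So $z_j$ takes infinitely many values, contradicting \eqref{eq-common}.
\end{proof}

\begin{theorem}
\label{thm-valency}
Each element of $T$ has finitely many neighbours.
\end{theorem}
\begin{proof}
Suppose not. By \eqref{eq-common}, there is a nonempty set $K\subseteq T$ of largest size having infinitely many common neighbours. Let $a\in K$. By Lemma \ref{lem-4A}, there are common neighbours $b_1,b_2,\dotsc$ of $K$, pairwise of type $\sh{4A}$, and we may suppose that $ab_1\notin K$.

For $j>1$, the element $b_1^{b_j}$ is a common neighbour of $K$ and is orthogonal to $b_1$. By (S4) it is also adjacent to $ab_1$. By the choice of $K$ it takes finitely many values, so after passing to a subsequence it is a constant $d$. Let $a'=ab_1d$ be the third element of the line through $ab_1$ and $d$.

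Fix $j>1$ and put $d_j=b_j^{b_1}$. In the same way, $d_j$ is adjacent to $a$ and to $ab_j$, and orthogonal to $b_j$. As $b_jd_j=(b_1b_j)^2=b_1d$, the set $\{ab_j,d_j,a'\}$ is a line. It is centralised by $b_j$ and by $a$, and contains neither. By (S4), $b_j\sim a'$ and $(a,a')=0$.

A limit point $f$ of the $b_j$ thus has $\norm f^2=\frac1{32}$ and $(f,a)=(f,a')=\frac18$. Equality holds in Bessel's inequality, so
\[
f=\tfrac18(a+a').
\]
Write $f=a^w$ with $w\in W(\Gamma)$, and put $q=(a')^w\in P$. Then $f^w=\frac18(f+q)$ lies in $P$, so
\begin{equation}
\label{eq-integer}
256\norm{f^w}^2=4\norm{f+q}^2=\tfrac18+4\norm q^2+(a,q)+(a',q)
\end{equation}
is an integer. If $q$ is a limit vector, then \eqref{eq-small} puts \eqref{eq-integer} in the interval $[\frac18,\frac12]$. If $q\in T$, then $(a,q)+(a',q)$ equals $1$ or lies in $[0,\frac14]$. In neither case is \eqref{eq-integer} an integer.
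\end{proof}

Together with \eqref{eq-centre}, this shows that
\begin{equation}
\label{eq-near}
\text{each $a\in T$ has type $\sh{2A}$, $\sh{4B}$ or $\sh{6A}$ with only finitely many elements of $T$.}
\end{equation}

\section{The orbits}
\label{sec-orbits}

The {\em profile} of $t\in T$ on a line $V$ is the list of the three orders $\size{tx}$, $x\in V$, in nondecreasing order. We call $t$ {\em ordinary} for $V$ if none of the three types is $\sh{2A}$, $\sh{4B}$ or $\sh{6A}$, and its profile appears in Table \ref{tbl-profiles}.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Profile & $2,2,2$ & $2,4,4$ & $4,4,4$ & $3,5,5$ & $4,5,5$ \\
\hline
$256\,(t,x)$ & $0,0,0$ & $0,8,8$ & $8,8,8$ & $13,6,6$ \ or \ $4,6,6$ & $8,6,6$ \\
\hline
\end{tabular}
\caption{The ordinary profiles}
\label{tbl-profiles}
\end{center}
\end{table}

\begin{lemma}
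\label{lem-profiles}
For a line $V$, all but finitely many $t\in T$ are ordinary.
\end{lemma}
\begin{proof}
By \eqref{eq-near}, we may suppose that $t\notin V$ and that the three excluded types do not occur. Write $V=\{x,y,xy\}$, with $m=\size{tx}\leq n=\size{ty}\leq p=\size{txy}\leq5$. Then $H=\la V,t\ra$ is a quotient of the Coxeter group on $x,t,y$ with labels $m,n$, and $txy$ is the image of a Coxeter element.

If $m=2$, then $p$ is the least common multiple of $2$ and $n$. So the profile is $2,2,2$ or $2,4,4$.

If $m=3$, then $p$ divides the Coxeter number, which is $4,6,10$ for $n=3,4,5$. This leaves $3,3,4$ and $3,5,5$. In the former case $H\cong\Sym(4)$, with $x=(1,2)$, $t=(2,3)$ and $y=(3,4)$. The pair $t,t^{xy}$ is then conjugate to $x,y$, so $t,xy$ have the excluded type $\sh{4B}$.

Suppose that the profile is $4,4,5$. The Coxeter group is $\tilde B_2$. Let $L$ be the image in $H$ of its translation subgroup. The Coxeter element is a glide reflection, so $(txy)^2\in L$, and then $txy\in L$ because it has odd order. Hence a reflection of the point group acts trivially on $L$. So does $-1$, which lies in the normal closure of every reflection. Thus $L$ has exponent at most $2$, a contradiction.

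It remains to treat $5,5,5$. Here $H\cong L_2(11)$, by Coxeter's presentation \cite{coxeter}
\[
L_2(11)\cong\la x,y,t\mid x^2,\ y^2,\ t^2,\ (xy)^2,\ (tx)^5,\ (ty)^5,\ (txy)^5\ra.
\]
The Sylow $2$-subgroups of $H$ are the conjugates of $\la V\ra$, so any two commuting involutions of $H$ are adjacent. The commuting graph on the $55$ involutions is connected: the stabiliser of the component of $x$ contains the maximal subgroup $C_H(x)$, which is dihedral of order $12$, and also $N_H(V)\cong\Alt(4)$. So $t$ is joined to $x$ by a path of length less than $55$. By Theorem \ref{thm-valency}, there are finitely many such $t$.
\end{proof}

\gap
For $x\in T$, let $P_x$ be the weak closure of $x^G$. Choose a projection $e\in W(G)$ for which $\norm{x^e}$ is least, and call $c_x=x^e$ the {\em centre} of $x$.

By Lemma \ref{lem-proj}, $c_x$ has the least norm in $P_x$. So it is a limit vector, and its $G$-orbit is finite by Lemma \ref{lem-limits}(ii). If $e'\in W(G)$ is another projection, then so is $ee'$, and minimality shows that $e'$ fixes $c_x$. In particular, if $e'$ is also minimal for $x$, then $x^e=x^{ee'}=x^{e'}$. Thus $c_x$ is well defined. Since $G$ is normal in $\Gamma$,
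\begin{equation}
\label{eq-centres}
c_{x^g}=c_x^g\quad\text{for }g\in\Gamma,\qquad\text{and}\qquad(c_x,y)=(c_x,c_y)\quad\text{for }y\in T.
\end{equation}
The second equation holds because the projection defining $c_y$ fixes $c_x$. By the first, all centres have the same norm.

\begin{lemma}
\label{lem-nonzero}
The centres are nonzero.
\end{lemma}
\begin{proof}
Suppose that $0\in P_x$. Let $f$ have the least nonzero norm in $P_x$, and put $\Omega=f^G$. If $\Omega$ were finite, its sum $u$ would be $G$-invariant, so the inner product with $u$ would be constant on $P_x$. But $(u,f)>0=(u,0)$. So $\Omega$ is infinite. By Lemma \ref{lem-limits}(ii), every sequence of distinct members of $\Omega$ converges to $0$, and hence $\Omega$ is thin.

Let $\Sigma$ be as in Lemma \ref{lem-alt}. If a permutation of $\Sigma$ is induced by an element of $T$, then so is every permutation of the same cycle type.

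Suppose that some $a\in T$ has at least two $2$-cycles $(\om_1,\om_2),(\om_3,\om_4)$. For each point $\al$ fixed by $a$, there is a $t\in T$ which has the cycle $(\om_2,\al)$ and whose other $2$-cycles avoid the support of $a$. Then $at$ has both a $3$-cycle and a $2$-cycle, so $a,t$ have type $\sh{6A}$. This contradicts \eqref{eq-near}.

Therefore every element of $T$ acts trivially or as a transposition. Take a line $V$ through an element acting as $(\om_1,\om_2)$. The three permutations induced by $V$ commute and have trivial product, so two of them equal $(\om_1,\om_2)$. Infinitely many $t\in T$ act as $(\om_2,\al)$ with $\al\neq\om_1$. Their profiles on $V$ have two entries divisible by $3$, which contradicts Lemma \ref{lem-profiles}.
\end{proof}

For the rest of the section we fix a line $V$.

\begin{lemma}
\label{lem-common-centre}
The three elements of $V$ have the same centre $c$. It satisfies $\norm c^2=\frac1{32}$ and is fixed by $G$.
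\end{lemma}
\begin{proof}
Let $a\in V$, and choose distinct $t_i\in a^G$ converging to $c_a$. For large $i$, the element $t=t_i$ is ordinary for $V$, and \eqref{eq-centres} gives
\[
(t,x)=(c_a,c_x)\quad\text{for }x\in V,\qquad(c_t,c_a)=(t,c_a)=\norm{c_a}^2.
\]
In particular $c_t=c_a$, so $t$ fixes $c_a$. Each $x\in V$ commutes with $a$, and so also fixes $c_a$. If $\size{tx}$ is odd, then $x$ is conjugate to $t$ in $\la t,x\ra$, whence $c_x=c_a$ and $(t,x)=\norm{c_a}^2$.

The profile $3,5,5$ would therefore give two different values for $\norm{c_a}^2$. The profile $4,5,5$ would give $\norm{c_a}^2=\frac6{256}$ and $(c_a,c_x)=\frac8{256}$ for some $x$, against the Cauchy--Schwarz inequality. As $c_a\neq0$, Table \ref{tbl-profiles} now shows that $\norm{c_a}^2=\frac1{32}$, and that $(c_a,c_x)=\frac1{32}$ for some $x\in V$ other than $a$. For this $x$ we have $c_x=c_a$. This holds for each of the three choices of $a$, so all three centres agree.

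Now let $s\in T$. Approximating $c_s$ in $s^G$, we find an ordinary element whose inner products with the elements of $V$ all equal $(c_s,c)$. By Table \ref{tbl-profiles}, $(c_s,c)$ is $0$ or $\frac1{32}$. In the first case $(s,c)=0$, and in the second $c_s=c$. In both cases $s$ fixes $c$.
\end{proof}

For $x\in V$, every $f\in P_x$ now has $(f,c)=\norm c^2$. So $\norm f>\norm c$ unless $f=c$, and Theorem \ref{thm-clique} gives
\begin{equation}
\label{eq-other}
\norm f^2=\tfrac{13}{256}\quad\text{for every limit vector }f\in P_x\text{ other than }c.
\end{equation}

Let $U(V)$ be the set of elements of $T$ which have type $\sh{4A}$ with all three elements of $V$.

\begin{lemma}
\label{lem-few-images}
There are only finitely many lines $V^t$ with $t\in U(V)$.
\end{lemma}
\begin{proof}
Suppose that $t_i\in U(V)$ and that the lines $V^{t_i}$ are distinct. By Theorem \ref{thm-valency}, we may suppose that they are disjoint. We may also suppose that $x^{t_i}$ converges to a limit vector $f_x$ for each $x\in V$.

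By (S2) we have $(f_x,x)=0$. So $f_x\neq c$, and $\norm{f_x}^2=\frac{13}{256}$ by \eqref{eq-other}. For large $i$, and then for large $j$, the element $x^{t_j}$ is ordinary for $V^{t_i}$ and has $(x^{t_j},y^{t_i})=(f_x,f_y)$ for all $y\in V$. By Table \ref{tbl-profiles},
\begin{equation}
\label{eq-gram}
(f_x,f_y)=\tfrac6{256}\quad\text{for distinct }x,y\in V.
\end{equation}

Write $V=\{a,b,ab\}$, and let $t=t_i$. The four conjugates $t,t^a,t^b,t^{ab}$ commute with one another. So their product $n$ has $n^2=1$, and commutes with $t$ and with $V$. The element $q=tt^a$ commutes with $a$, and
\[
a^t=aq,\qquad b^q=bq^bq=bn.
\]
Thus $bn$ is a neighbour of $a$. By Theorem \ref{thm-valency}, we may suppose that $n$ is the same for all $i$. By Lemma \ref{lem-limits}(ii), we may also suppose that the $b^{t_i}$ are pairwise of type $\sh{3A}$.

If $n\neq1$, then $b^{t_j}n=(bn)^{t_j}$ lies in $T$, and its product with $b^{t_1}$ has order $6$ for every $j>1$. This contradicts \eqref{eq-near}.

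So $n=1$, and $a^t=aq$ centralises $V$. By symmetry all of $V^{t_i}$ centralises $V$. For large $i$ the two lines are then orthogonal, by Theorem \ref{thm-valency}. Hence the vectors $u=\sum_{x\in V}x$ and $v=\sum_{x\in V}f_x$ are orthogonal. We have $\norm u^2=\frac{15}4$, $\norm v^2=\frac{75}{256}$ by \eqref{eq-gram}, and $(c,u)=(c,v)=\frac3{32}$. Bessel's inequality gives
\[
\frac1{32}=\norm c^2\geq\frac9{1024}\Bigl(\frac4{15}+\frac{256}{75}\Bigr)=\frac{207}{6400},
\]
which is false.
\end{proof}

We also need Neumann's separation lemma \cite{neumann}: if all orbits of a group are infinite, then for any finite sets of points $R_0,R$, some element $h$ has $R_0^h\cap R=\emptyset$.

\begin{lemma}
\label{lem-z}
For $a\in V$, there is an involution $z\in G$ with finitely many $G$-conjugates such that $z$ commutes with $a$ and $az\in T$.
\end{lemma}
\begin{proof}
Since $(xt)^2=xx^t$, Lemma \ref{lem-few-images} shows that the set
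\[
Z=\{(xt)^2\mid x\in V,\ t\in U(V)\}
\]
is finite. Let $R$ consist of its elements with infinitely many $G$-conjugates.

The product of the three projections defining the centres of $V$ lies in $W(G)$, and sends each $x\in V$ to $c$. So there are $g_i\in G$ with $x^{g_i}\to c$ for all $x\in V$. After passing to a subsequence, for each $r\in R$ the sequence $r^{g_i}$ is either constant or injective. Let $R_0$ be the set of constant values, and choose $h\in G$ with $R_0^h\cap R=\emptyset$.

Put $g=g_ih$ with $i$ large. Then $R^g\cap R=\emptyset$. As $h$ fixes $c$, every element of $V^g$ has inner product $\frac1{32}$, and so type $\sh{4A}$, with every element of $V$. Therefore the involution $z=(aa^g)^2=(a^ga)^2$ lies in $Z\cap Z^g$. It cannot lie in $R\cap R^g$, so it has finitely many conjugates. It commutes with $a$, and $az$ is the conjugate of $a$ by $a^g$.
\end{proof}

We can now reach the contradiction. Let $a\in V$, and suppose that $P_a$ contains a limit vector other than $c$. By \eqref{eq-other} and Lemma \ref{lem-limits}(ii), there are infinitely many elements $x_i=a^{h_i}$, $h_i\in G$, pairwise of type $\sh{3A}$. For $z$ as in Lemma \ref{lem-z}, we may suppose that $z'=z^{h_i}$ does not depend on $i$. Then $z'$ commutes with every $x_i$, and $x_jz'\in T$. The product of $x_1$ and $x_jz'$ has order $6$ for all $j>1$, contrary to \eqref{eq-near}.

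So $c$ is the only limit vector in $P_a$, and all but finitely many elements of $a^G$ have type $\sh{4A}$ with $a$. But for $t\in T$, the element $aa^t=(at)^2$ never has order $4$. Hence $\{a^t\mid t\in T\}$ is finite. Its size is the same for every element of the class $T$, so $a^G$ is finite by Lemma \ref{lem-dietz}. This contradicts the assumption made in Section \ref{sec-limits}, and we have proved

\begin{theorem}
\label{thm-finite}
If $(\Gamma,T)$ is a Sakuma system with $\Gamma$ countable, then all orbits of $\la T\ra$ on $T$ are finite.
\qed
\end{theorem}

\section{The uniform bound}
\label{sec-bound}

\begin{theorem}
\label{thm-bound}
There is a constant $N_0$ such that, in every Sakuma system $(\Gamma,T)$, the orbits of $\la T\ra$ on $T$ have at most $N_0$ elements.
\end{theorem}
\begin{proof}
Suppose that for each $n$ there is a system $(\Gamma_n,T_n)$ with an orbit, finite or infinite, of more than $n$ elements. In that orbit we can list distinct elements $x_{n,0},\dotsc,x_{n,n}$ so that each one after the first is the conjugate of an earlier one by an element of $T_n$.

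Let $(\Gamma^*,T^*)$ be the ultraproduct of these systems over a nonprincipal ultrafilter. Then $T^*$ is a conjugacy class of involutions in $\Gamma^*$. There are finitely many types, so each pair of distinct elements inherits a type. Conditions (S1) to (S5) concern finitely many elements at a time, and a choice of one line in each $T_n$ gives a line in $T^*$. So $(\Gamma^*,T^*)$ is a Sakuma system. The elements $x_k=(x_{n,k})_n$ are distinct, and each one after the first is the conjugate of an earlier one by some $t_k\in T^*$.

Start with the countable subgroup generated by all $x_k$, all $t_k$ and one line. For each pair of elements of $T^*$ in this subgroup, adjoin an element conjugating one to the other, and repeat this countably many times. The union is a countable group $\Gamma$ in which $T=T^*\cap\Gamma$ is a single conjugacy class. Then $(\Gamma,T)$ is a Sakuma system, and the $x_k$ lie in one orbit of $\la T\ra$. This contradicts Theorem \ref{thm-finite}.
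\end{proof}

Now let $(G,T)$ be as in Theorem \ref{thm-main}. It is a Sakuma system by Lemma \ref{lem-system}, and $T$ is a single orbit of $G=\la T\ra$, so $\size T\leq N_0$. Lemma \ref{lem-dietz}, applied to the action of $G$ on itself by right multiplication, gives $\size G\leq(N_0+1)^{N_0}$. This proves Theorem \ref{thm-main}. By Table \ref{tbl-types}, a pair of type $\sh{4B}$ or $\sh{6A}$ yields a pair of type $\sh{2A}$, and Theorem \ref{thm-six} follows.

\end{document}
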